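\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Cyclic $A_\infty$ Deligne Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\As}{{\mathcal{A}s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nCH}{\overline{CH}}
\newcommand{\Cact}{\mathrm{Cact}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
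\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
Ward proved that a chain model for the framed little disks operad acts on the Hochschild cochains of a cyclic $A_\infty$ algebra. We give a short proof, valid over any field. First we form an operad of universal operations, which acts for formal reasons. We then use the K\"unneth theorem to show that its homotopy type does not change when the multiplication is made associative, and in the associative case we identify it with chains on cacti. A degree count shows that the circle acts by Connes' operator. The argument applies unchanged to cyclic $A_\infty$ categories.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ of any characteristic, and write $fD_2$ for the framed little disks operad. The Hochschild cohomology of a symmetric Frobenius algebra is a BV algebra \cite{Me}, \cite{Tr}, that is, an algebra over $H_\ast(fD_2)$ \cite{Ge2}. Kaufmann \cite{Ka2} lifted this structure to cochains. Ward \cite{Wa1} extended the lift to cyclic $A_\infty$ algebras, in which the product is associative only up to homotopy while the inner product remains strictly invariant. Our aim is a short proof of Ward's theorem.

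Ward builds an operad of decorated trees by hand. His proof rests on the minimal operad of Kontsevich and Soibelman and its action \cite{KS1}, on its realization by associahedra and cyclohedra \cite{KSch}, and on Kaufmann's action. He then finds generators, checks their action against compositions and differentials, and constructs CW complexes realizing the operad. Two other routes are known, both of which prove more and use more machinery. One restricts to genus zero an action of moduli spaces of surfaces \cite{Co}, \cite{KS2}, \cite{WW}. The other, due to Brav and Rozenblyum \cite{BR}, uses $\infty$-categories and factorization algebras.

We start instead from the operad of all formulas that make one Hochschild cochain out of several. That it is a dg operad, and that it acts, need no calculation. Its homotopy type is easy to find, because the higher multiplications enter only through tensor factors labeling vertices of trees, and each factor has the homology of a point.

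\subsection*{Summary of Results}
A \emph{chain model} for $fD_2$ is a dg operad joined to the singular chains $S_\ast(fD_2)$ by a zig-zag of quasi-isomorphisms. As in \cite{Wa1}, these operads are taken in arities $n\geq1$. The main result (Theorem \ref{main}) is \cite[Theorem 7.1]{Wa1}, with characteristic $2$ now allowed.

\begin{thma}
There is a chain model $\cN$ for $fD_2$ which acts on the normalized Hochschild cochains of every cyclic $A_\infty$ algebra and induces the standard BV structure on cohomology.
\end{thma}

The proof consists of the zig-zag
\begin{equation}\label{zigzag}
\cN\xrightarrow{\ \sim\ }\cN_\As\xleftarrow{\ \sim\ }CC_\ast(\cT)\xleftarrow{\ \sim\ }\cE\xrightarrow{\ \sim\ }S_\ast(\cT).
\end{equation}
Here $\cN$, $\cN_\As$ and $\cT$ are one construction, carried out for $A_\infty$ multiplications, for associative multiplications, and in spaces. The operad $\cT$ turns out to be an operad of cacti, and $\cE$ compares its cellular and singular chains. Apart from standard facts, the only result we quote is the purely topological equivalence between cacti and framed disks (Theorem \ref{cacti}), on which Ward's proof also depends. No form of Deligne's conjecture is assumed.

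The following refinement is a formal consequence (Theorem \ref{cellular}).

\begin{thmb}
The chain model may be taken to be the cellular chains of an operad of CW complexes weakly equivalent to $fD_2$, acting on either the normalized or the full Hochschild complex.
\end{thmb}

We work throughout with an arbitrary cyclic operad with $A_\infty$ multiplication, as in \cite{Wa2}. The categorical version is therefore a special case (Theorem \ref{categories}).

\begin{thmc}
Theorems A and B hold for cyclic $A_\infty$ categories.
\end{thmc}

The ingredients have clear precedents. The construction of an operad in Section \ref{sec:operad} is due to McClure and Smith \cite{MS}. For associative cyclic multiplications it was carried out by Batanin and Berger \cite{BB}, who showed that it gives a chain model for $fD_2$; the topological version is Salvatore's \cite{Sa}. Section \ref{sec:topology} reproves the associative case, using the geometry of \cite{MS} and \cite{Sa}. The closest precedent for Section \ref{sec:reduction} is Wahl's theorem \cite{Wah} that formal operations on Hochschild chains depend only on the quasi-isomorphism type of a prop, and our module $K$ is an analog of the functor $\mathcal{L}$ of \cite{WW}. What we add is the observation that the construction of \cite{MS}, \cite{BB} can be run over the $A_\infty$ operad itself, after which the K\"unneth theorem and a degree count replace all of the $A_\infty$ combinatorics.

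\subsection*{Future Directions}
Ward's operad is finite dimensional in each arity, and our models are not. We do not reprove his description of that particular operad. It would be interesting to recover it as a small suboperad of $\cN$.

\subsection*{Outline}
Section \ref{sec:algebras} recalls the definitions and Section \ref{sec:trees} describes formulas by trees. In Section \ref{sec:operad} we define the operad and its action. Sections \ref{sec:reduction} and \ref{sec:topology} construct the zig-zag \eqref{zigzag}. Theorems A and B are proved in Section \ref{sec:main}, and Theorem C in Section \ref{sec:categories}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Cyclic $A_\infty$ Algebras and Their Cochains}\label{sec:algebras}

In this section we fix definitions and write the Hochschild complex as a complex of module maps. Complexes are graded homologically, the Koszul sign rule is in force, and spaces are compactly generated.

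\subsection{Cyclic operads}
By a \emph{cyclic operad} we mean a non-$\Sigma$ operad $\{\cO(m)\}_{m\geq0}$, in complexes or in spaces, with compatible actions of $\Z/(m+1)$ on $\cO(m)$; compare \cite{GK}. An element of $\cO(m)$ is pictured as a vertex with flags $0,\dots,m$ in cyclic order, flag $0$ being the output, and the group renumbers the flags. The axioms say that such vertices can be composed associatively along any planar tree with at least one leg.

The cyclic operad $\As$ is $k$, or a point, in each arity $m\geq0$. The cyclic operad $\Ai$ has $\Ai(0)=ku$ and $\Ai(1)=k\,\id$. For $s\geq2$, $\Ai(s)$ is the cellular chain complex of the associahedron of dimension $s-2$, with top cell $\mu_s$. The unit is strict: $\mu_2\circ_ju=\id$, and $\mu_s\circ_ju=0$ for $s\geq3$. Rotation multiplies $\mu_s$ by $(-1)^s$. Since associahedra are contractible, killing $\mu_s$ for $s\geq3$ gives a surjective quasi-isomorphism of cyclic operads
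\[
\eps\colon\Ai\to\As .
\]
From now on $\cP$ is $\Ai$ or $\As$, and an \emph{operad under $\cP$} is a cyclic operad $\cO$ with a morphism $\cP\to\cO$.

Let $A$ be a complex of finite type with a nondegenerate symmetric form compatible with the differential. The form identifies $\End_A(m)$ with the functionals on $A^{\otimes(m+1)}$, and so makes $\End_A$ cyclic. The following is the definition used in \cite{Wa1}.

\begin{definition}
A \emph{cyclic $A_\infty$ algebra} is such a complex $A$ with a morphism of cyclic operads $\Ai\to\End_A$.
\end{definition}

\subsection{Hochschild cochains}
A \emph{$\cP$-module} is a sequence $\{M(r)\}_{r\geq0}$ with compositions $p\circ_jx$ and $x\circ_jp$, for $p\in\cP$ and $x\in M$, satisfying those axioms of a non-$\Sigma$ operad in which exactly one argument lies in $M$. No rotations act on $M$. These objects are also called infinitesimal bimodules; see e.g.\ \cite{Tu}. An operad under $\cP$ is a $\cP$-module. An $\As$-module is the same as a cosimplicial object: the cofaces $d^0,\dots,d^{r+1}$ of $x\in M(r)$ are
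\[
\mu_2\circ_2x,\quad x\circ_1\mu_2,\ \dots,\ x\circ_r\mu_2,\quad\mu_2\circ_1x,
\]
and the codegeneracies are the maps $x\mapsto x\circ_ju$.

We write $x\{y_1,\dots,y_l\}$ for the sum of all order preserving insertions of the $y_i$ into distinct inputs of $x$, with the usual signs of the operadic suspension. The bracket $[x,y]$ is the graded commutator of $x\{y\}$. With $\mu=\sum_{s\geq2}\mu_s$, the $A_\infty$ relations read $d\mu+\mu\{\mu\}=0$. The \emph{Hochschild complex} of a dg $\cP$-module $M$ is
\[
CH(M)=\prod_{r\geq0}\Sigma^{-r}M(r),\qquad Df=df+[\mu,f].
\]
Replacing $M(r)$ by $\overline M(r)=\{x: x\circ_ju=0\text{ for }1\leq j\leq r\}$ gives the \emph{normalized} subcomplex $\nCH(M)$. For $M=\End_A$ these are the usual Hochschild cochain complexes, with the grading reversed.

\begin{lemma}\label{invariance}
The functor $\nCH$ preserves surjective quasi-isomorphisms.
\end{lemma}

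\begin{proof}
Put $s_jx=x\circ_ju$ for $x\in M(r)$. For $y\in M(r-1)$ put $t_jy=y\circ_j\mu_2$ if $j<r$, and $t_ry=\mu_2\circ_1y$. Then $s_jt_j=\id$, and $s_it_js_j=t_{j-1}s_{j-1}s_i$ for $i<j$. It follows that $(1-t_rs_r)\cdots(1-t_1s_1)$ is a natural retraction of the complex $M(r)$ onto $\overline M(r)$.

Hence a surjective quasi-isomorphism $M\to M'$ induces surjections $\overline M(r)\to\overline{M'}(r)$ with acyclic kernels $Z(r)$. The map on $\nCH$ is then surjective with kernel $\prod_r\Sigma^{-r}Z(r)$. This kernel is acyclic: as $[\mu,-]$ raises arity, a primitive of a cycle can be found one arity at a time.
\end{proof}

\begin{definition}\label{defK}
Let $K=K_\cP$ be the $\cP$-module freely generated by a normalized cocycle $\kappa$ of degree $0$. Thus $K$ has generators $\kappa_r\in K(r)$ of degree $r$ for $r\geq0$, relations $\kappa_r\circ_ju=0$, and differential $d\kappa=-[\mu,\kappa]$.
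\end{definition}

The differential is well defined and squares to zero by the same identities which make $\nCH$ a complex. Note that $d\kappa_r$ involves only the $\kappa_{r'}$ with $r'<r$. By construction, evaluation at $\kappa$ is an isomorphism
\begin{equation}\label{represent}
\Hom_\cP(K,M)\cong\nCH(M),
\end{equation}
where the left side is the complex of module maps of all degrees.

We rescale the generators by signs, in the same way for both choices of $\cP$, so that $d\kappa_r=\sum_j(-1)^jd^j\kappa_{r-1}$ in $K_\As$. Then $K_\As$ is the cosimplicial complex $CC_\ast(\Delta^\bullet)$ of cellular chains on the standard simplices, and $\kappa_r$ is the top cell of $\Delta^r$. We view a normalized cochain $f$ as a map out of $K$, with components $f_r=f(\kappa_r)$.

\subsection{The standard operations}
For any operad $\cO$ under $\Ai$, the complex $\nCH(\cO)$ carries the Gerstenhaber bracket $[f,g]$ and the cup product $f\smile g$. The latter is the desuspension of $\mu\{f,g\}$, signed so that its component of arity $0$ is $\mu_2(f_0,g_0)$. Both are chain maps, by the brace relations \cite{Ge1}, \cite{GV}; for the product one expands $(d\mu+\mu\{\mu\})\{f,g\}=0$. The BV operator is the transpose of Connes' operator:
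\begin{equation}\label{connes}
\langle a_0,(\Delta f)_m(a_1,\dots,a_m)\rangle
=(-1)^{|f|}\sum_{j=0}^m(-1)^{jm}\langle1,f_{m+1}(a_j,\dots,a_m,a_0,\dots,a_{j-1})\rangle .
\end{equation}
Here the Koszul signs for moving the $a_i$ are understood. The formula only caps the output of $f_{m+1}$ with $u$ and rotates, so it makes sense for every $\cO$. For an ungraded algebra, multiplying $f_r$ by $(-1)^{r(r+1)/2}$ turns $D$, $\smile$ and $\Delta$ into their classical forms.

The operad $H_\ast(fD_2)$ is generated by the class $\pi$ of a point in arity $2$ and the class $\delta$ of the circle in arity $1$ \cite{Ge2}. Its bracket is, up to a sign convention, $\delta\circ_1\pi-\pi\circ_1\delta-\pi\circ_2\delta$. The \emph{standard BV structure} on Hochschild cohomology is the one in which $\pi$ acts by $\smile$ and $\delta$ by $\Delta$.

\section{Trees}\label{sec:trees}

In this section we describe the expressions which use one element from each of several modules. Definition \ref{defXi} and Lemma \ref{treeformula} apply also to spaces, with disjoint unions and products in place of direct sums and tensor products.

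\begin{definition}\label{defXi}
For $\cP$-modules $M_1,\dots,M_n$ with $n\geq1$, let $F(M_1,\dots,M_n)$ be the universal operad under $\cP$ receiving a module map from each $M_i$. It is graded by the number of times each $M_i$ is used. Let $\Xi(M_1,\dots,M_n)$ be the summand in which each is used exactly once. It is a $\cP$-module.
\end{definition}

An \emph{$(n,m)$-tree} $\Gamma$ is a planar tree with black and white vertices, in which every edge joins vertices of different colors, together with the following data.
\begin{itemize}
\item There are $m+1$ legs, attached to black vertices and numbered $0,\dots,m$ in cyclic order.
\item The white vertices are numbered $1,\dots,n$, and each has a distinguished edge, called its \emph{spine}.
\end{itemize}
We number the flags at a white vertex starting from the spine, and those at a black vertex starting from the flag which points to leg $0$. The arity $|v|$ of a vertex is its valence minus one. We write $r_i$ for the arity of the white vertex $i$, and put $\cP(\Gamma)=\bigotimes_{v\text{ black}}\cP(|v|)$. Because of leg $0$, these trees have no automorphisms.

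\begin{lemma}\label{treeformula}
We have
\[
\Xi(M_1,\dots,M_n)(m)=\Big(\bigoplus_{(n,m)\text{-trees }\Gamma}\cP(\Gamma)\otimes M_1(r_1)\otimes\dots\otimes M_n(r_n)\Big)\Big/\sim .
\]
The relation allows a white label $p\circ_jx$ or $x\circ_jp$ to be split into a white vertex $x$ and a black vertex $p$, the latter being composed with its black neighbors.
\end{lemma}

\begin{proof}
Allow any number of unnumbered white vertices, each labeled in some $M_i$. The resulting quotient is an operad under $\cP$: one grafts two legs and composes the two black vertices which meet. An element of $M_i$ gives a white vertex surrounded by black vertices labeled $\id$. Composition along trees shows that this operad has the universal property of $F(M_1,\dots,M_n)$.
\end{proof}

Call a tree \emph{reduced} if the edge at every univalent black vertex is a spine. In a reduced tree, each edge at a white vertex other than its spine leads toward a leg or another white vertex. Hence $r_i\leq n+m$, and there are finitely many reduced $(n,m)$-trees. Write $\Xi_n(M)=\Xi(M,\dots,M)$, with $n$ arguments.

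\begin{lemma}\label{reduced}
As a graded vector space,
\[
\Xi_n(K)(m)=\bigoplus_{\Gamma\text{ reduced}}\cP(\Gamma)\otimes\kappa_{r_1}\otimes\dots\otimes\kappa_{r_n}.
\]
\end{lemma}

\begin{proof}
For the free graded module on the $\kappa_r$, Lemma \ref{treeformula} gives the same sum over all trees. Since $\cP(0)=ku$, the relations $\kappa_r\circ_ju=0$ kill exactly the summands of the trees which are not reduced.
\end{proof}

\section{The Operad $\cN$ and Its Action}\label{sec:operad}

We can now define the operad. The universal property of $F$ gives natural module maps
\begin{gather*}
\eta\colon M\to\Xi(M),\qquad\ev\colon\Xi_n(\cO)\to\cO,\\
\sub\colon\Xi(M_1,\dots,\Xi(M'_1,\dots,M'_l),\dots,M_n)\to\Xi(M_1,\dots,M'_1,\dots,M'_l,\dots,M_n),
\end{gather*}
where $\cO$ is any operad under $\cP$. On trees, $\ev$ composes all the labels, and $\sub$ inserts a tree into a white vertex and composes adjacent black vertices. Substitution is associative, has unit $\eta$, commutes with permutations of the arguments, and is compatible with $\ev$. Indeed, each of these assertions compares two morphisms out of a free operad which agree on generators. By Lemma \ref{treeformula}, $\Xi$ is a dg functor of each variable: it can be applied to module maps of any degree, just as a tensor product can.

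\begin{definition}\label{defN}
Put $\cN_\cP(n)=\Hom_\cP(K,\Xi_n(K))$, with the symmetric group permuting the arguments of $\Xi$. For $\phi\in\cN_\cP(n)$ and $\psi\in\cN_\cP(l)$, put
\[
\phi\circ_i\psi=(-1)^{|\phi||\psi|}\,\psi_\sharp\,\phi,\qquad\text{where }\psi_\sharp=\sub\circ\Xi(\id,\dots,\psi,\dots,\id)
\]
with $\psi$ in position $i$. We abbreviate $\cN_{\Ai}$ to $\cN$.
\end{definition}

By \eqref{represent}, an element of $\cN(n)$ is a normalized cochain written in terms of $n$ indeterminate normalized cochains. It acts by giving values to the indeterminates.

\begin{proposition}\label{action}
$\cN_\cP$ is a dg operad with unit $\eta$. For every operad $\cO$ under $\cP$, it acts on $\nCH(\cO)=\Hom_\cP(K,\cO)$ by
\[
\phi(f_1,\dots,f_n)=(-1)^{|\phi|\sum|f_i|}\Big(K\xrightarrow{\ \phi\ }\Xi_n(K)\xrightarrow{\Xi(f_1,\dots,f_n)}\Xi_n(\cO)\xrightarrow{\ \ev\ }\cO\Big).
\]
\end{proposition}

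\begin{proof}
The compositions and the action are built from the dg functor $\Xi$, the chain maps $\sub$ and $\ev$, and composition of maps, with the Koszul sign for the reversal of order. So they are chain maps. The axioms of an operad and of an algebra follow from the naturality of $\eta$ and $\sub$ and the properties listed above.
\end{proof}

\section{Reduction to the Associative Case}\label{sec:reduction}

In this section we remove the higher multiplications. The map $\eps$ induces maps $K_{\Ai}\to K_\As$ and $\Xi_n(K_{\Ai})\to\Xi_n(K_\As)$, which we also call $\eps$; in the targets $\Xi$ is formed over $\As$. For $\phi\in\cN(n)$, \eqref{represent} gives a unique $\bar\phi\in\cN_\As(n)$ with $\bar\phi\,\eps=\eps\,\phi$.

\begin{proposition}\label{reduction}
The map $\cN\to\cN_\As$, $\phi\mapsto\bar\phi$, is a surjective quasi-isomorphism of dg operads.
\end{proposition}

\begin{proof}
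It is a morphism of operads because $\eps$ commutes with $\eta$, $\sub$ and permutations.

Filter the sum in Lemma \ref{reduced} by $r_1+\dots+r_n$. This filtration is finite, and the terms of the differential which come from the $d\kappa_{r_i}$ lower it strictly. So the map induced by $\eps\colon\Xi_n(K_{\Ai})(m)\to\Xi_n(K_\As)(m)$ on associated graded complexes is a direct sum of shifts of the maps
\[
\bigotimes_{v\text{ black}}\Ai(|v|)\longrightarrow\bigotimes_{v\text{ black}}\As(|v|).
\]
These are surjective quasi-isomorphisms, by the K\"unneth theorem. Hence so is $\Xi_n(K_{\Ai})\to\Xi_n(K_\As)$. Applying $\nCH$ gives the map $\cN(n)\to\cN_\As(n)$, and Lemma \ref{invariance} finishes the proof.
\end{proof}

\section{The Underlying Topology}\label{sec:topology}

It remains to identify $\cN_\As$. Carry out Definition \ref{defN} in spaces, with $\cP=\As$ and with the cosimplicial space $\Delta^\bullet$ in place of $K$. This gives cosimplicial spaces and a topological operad
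\[
X_n=\Xi_n(\Delta^\bullet),\qquad\cT(n)=\Hom_\As(\Delta^\bullet,X_n).
\]
We first show that $\cT$ is an operad of cacti, and then pass to chains. We use the coordinates $\Delta^m=\{0=t_0\leq t_1\leq\dots\leq t_m\leq1\}$ and $S^1=\R/\Z$.

\subsection{Cacti}
A \emph{cactus} with $n$ lobes is a loop $c\colon[0,1]\to(S^1)^n$ with the following properties.
\begin{itemize}
\item The interval is cut into finitely many pieces, on each of which one coordinate increases with speed $n$ and the others are constant.
\item Each coordinate goes around once.
\item The sequence of moving coordinates has no subsequence $i,j,i,j$ with $i\neq j$.
\end{itemize}
Let $\Cact(n)$ be the space of cacti. Let $\Mon$ be the convex space of weakly increasing continuous self-maps of $[0,1]$ fixing the endpoints. The spaces $\mathrm{Map}(S^1,(S^1)^n)$ form an operad under
\begin{equation}\label{coend}
g\circ_ih=(g_1,\dots,g_{i-1},h_1g_i,\dots,h_lg_i,g_{i+1},\dots,g_n).
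\end{equation}
We quote the theorem of Voronov and Kaufmann \cite{Vo}, \cite{Ka1} in the form given by Salvatore.

\begin{theorem}[{\cite[Section 4]{Sa}}]\label{cacti}
The maps $(c,f)\mapsto c\circ f$ embed the spaces $\Cact(n)\times\Mon$ as a suboperad $fMS$ of $\{\mathrm{Map}(S^1,(S^1)^n)\}$. This suboperad is joined to $fD_2$ by a zig-zag of operad morphisms which are homotopy equivalences in each arity.
\end{theorem}

By Lemma \ref{treeformula}, $X_n(m)$ is the realization of the $n$-fold simplicial set whose $(r_1,\dots,r_n)$-simplices are the $(n,m)$-trees with these white arities. The nondegenerate simplices are the reduced trees. Thus $X_n(m)$ is a finite CW complex with one cell $\prod_i\Delta^{r_i}$ for each reduced tree, and
\begin{equation}\label{chains}
CC_\ast(X_n)=\Xi_n(CC_\ast(\Delta^\bullet))=\Xi_n(K_\As).
\end{equation}

Concretely, a point $(y_0,\dots,y_{r_i})$ of $\Delta^{r_i}$ gives the edge $j$ at the white vertex $i$ a \emph{position} $y_j\in S^1$, the spine having position $0$. It thereby gives each angle at that vertex a length, and these lengths sum to $1$. The face relations close up an angle of length $0$, merging two edges and their black endpoints. The degeneracy relations erase a univalent black vertex whose edge is not a spine.

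For $(c,t)\in\Cact(n)\times\Delta^m$, mark on the circle $[0,1]/(0\sim1)$ the times $t_0,\dots,t_m$, the times at which the moving coordinate changes, and the times at which the moving coordinate passes through $0$. Call the intervals between consecutive marks the \emph{arcs} of $(c,t)$.

\begin{lemma}\label{splitting}
There is an isomorphism of cosimplicial spaces $X_n\cong\Cact(n)\times\Delta^\bullet$. If $(c,t)$ has $N$ arcs, it lies in an open cell of dimension $N-n$.
\end{lemma}

\begin{proof}
Given a tree with lengths, walk once around it, starting from leg $0$. Spend time $\ell/n$ in a white angle of length $\ell$, and no time elsewhere. While the walk crosses an angle at the white vertex $i$, let $c_i$ move uniformly from the position of one edge to that of the next. At other times let $c_i$ be the position of the edge at $i$ which points toward the walker. Then $c$ is a cactus. Let $t_j$ be the time at which leg $j$ is passed. The pair $(c,t)$ is unchanged by the relations and varies continuously on each cell. Cofaces double a leg and codegeneracies delete one, so we obtain a cosimplicial map $X_n\to\Cact(n)\times\Delta^\bullet$.

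To invert it, label each arc of $(c,t)$ by its moving coordinate and regard the circle as the boundary of a disk. Join the midpoints of the arcs labeled $i$ to an interior white vertex $i$. Since there is no pattern $i,j,i,j$, these $n$ stars can be drawn disjointly. Put a black vertex in each complementary region, and join it to the white vertices on the boundary of that region. Attach leg $j$ to the black vertex of the region containing $t_j$, taking coincident legs in their cyclic order. Now erase the stars. What remains is a planar tree whose white angles correspond to the arcs. The values of $c_i$ at the marks give distinct positions to the edges at $i$, and we take the edge with position $0$ as the spine. A univalent black vertex comes from a mark which is neither a $t_j$ nor a change of coordinate, so its edge is a spine. The tree is therefore reduced, its lengths are positive, and its walk is $(c,t)$.

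Conversely, the walk around a reduced tree with positive lengths visits black vertices exactly at the marked times, so the construction returns that tree. The map $X_n(m)\to\Cact(n)\times\Delta^m$ is thus a continuous bijection from a compact space to a Hausdorff space. Finally, $N=\sum_i(r_i+1)$.
\end{proof}

\begin{proposition}\label{Tiscacti}
The operad $\cT$ is isomorphic to $fMS$.
\end{proposition}

\begin{proof}
A cosimplicial map from $\Delta^\bullet$ to a constant cosimplicial space is constant. A cosimplicial self-map of $\Delta^\bullet$ applies a single $f\in\Mon$ to all coordinates, since the coordinates are iterated codegeneracies. So Lemma \ref{splitting} gives $\cT(n)=\Cact(n)\times\Mon$. Write $\hat g=c\circ f$ for $g=(c,f)$. Then $g\mapsto\hat g$ is an equivariant homeomorphism onto $fMS(n)$, and it preserves the unit.

The definition of the walk says that, in a tree representing $g(t)$, the edge at the white vertex $i$ which points toward leg $j$ has position $\hat g_i(t_j)$. Now $(g\circ_ih)(t)$ is obtained from $g(t)$ by substituting the tree $h(y)$ at the vertex $i$, where $y$ is the list of positions at $i$. So at the $a$-th new white vertex, the edge pointing toward leg $j$ has position $\hat h_a(\hat g_i(t_j))$. The other white vertices are unaffected. This is formula \eqref{coend}.
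\end{proof}

\subsection{Cellular chains}
For a filtered space $Y_0\subset Y_1\subset\cdots$, put $CC_d(Y)=H_d(Y_d,Y_{d-1};k)$, with $Y_{-1}=\emptyset$ and the usual boundary. Call a map $Y\times Y'\to Y''$ \emph{filtered} if it sends $Y_a\times Y'_b$ into $Y''_{a+b}$. By the cross product, such a map induces a chain map $CC_\ast(Y)\otimes CC_\ast(Y')\to CC_\ast(Y'')$, compatibly with composition and permutation of factors. We filter CW complexes by skeleta. We let $\cT_d(n)$ be the product of $\Mon$ with the $d$-skeleton of $\Cact(n)=X_n(0)$.

\begin{proposition}\label{comparison}
The compositions of $\cT$ are filtered, and there is a quasi-isomorphism of dg operads $\Phi\colon CC_\ast(\cT)\to\cN_\As$. The map $\phi\mapsto\phi(\kappa_0)$ from $\cN_\As(n)$ to $CC_\ast(\Cact(n))=CC_\ast(\cT(n))$ is a left inverse of $\Phi$.
\end{proposition}

\begin{proof}
The evaluation map $e\colon\cT(n)\times\Delta^m\to X_n(m)$ sends $((c,f),t)$ to $(c,f(t))$. If $t$ lies in the $b$-skeleton of $\Delta^m$, then $f(t)$ has at most $b$ distinct coordinates in $(0,1)$, and these create at most $b$ new arcs. So $e$ is filtered, by Lemma \ref{splitting}. By \eqref{chains} it induces a cosimplicial map $CC_\ast(\cT(n))\otimes K_\As\to\Xi_n(K_\As)$. Let $\Phi$ be its adjoint, which is equivariant and preserves the unit.

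Consider next the map $\cT(l)\times X_n(m)\to X_{n+l-1}(m)$, $(h,x)\mapsto h_\sharp x$. On the cell of a tree $\Gamma$, it applies $e$ to the $i$-th simplex and then substitutes the result in $\Gamma$. Substitution carries a product of cells by the characteristic map of the substituted tree, so it is cellular and induces $\sub$ on chains. Hence $(h,x)\mapsto h_\sharp x$ is filtered, and it induces $w\otimes x\mapsto\Phi(w)_\sharp x$. Now use the identity
\[
(g\circ_ih)(t)=h_\sharp(g(t)).
\]
For $m=0$ it shows that $\circ_i$ is filtered. Applying $CC_\ast$ to it for all $m$ gives
\[
\Phi(z\circ_iw)=(-1)^{|z||w|}\,\Phi(w)_\sharp\,\Phi(z)=\Phi(z)\circ_i\Phi(w).
\]

The iterated codegeneracies $X_n(m)\to X_n(0)$ form a map to a constant cosimplicial space. They are cellular, have cellular sections, and are homotopy equivalences by Lemma \ref{splitting}. By Lemma \ref{invariance} they induce a quasi-isomorphism $\cN_\As(n)\to CC_\ast(X_n(0))$, which is the map $\phi\mapsto\phi(\kappa_0)$. It is left inverse to $\Phi$, because for $m=0$ the map $e$ is the projection onto $\Cact(n)$. Hence $\Phi$ is a quasi-isomorphism.
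\end{proof}

The last step is a standard use of Deligne's d\'ecalage.

\begin{lemma}\label{decalage}
There are quasi-isomorphisms of dg operads $CC_\ast(\cT)\leftarrow\cE\to S_\ast(\cT)$.
\end{lemma}

\begin{proof}
Let $\cE_d$ consist of the singular $d$-chains in $\cT_d$ whose boundary lies in $\cT_{d-1}$. By the Leibniz rule, $\cE$ is a dg suboperad of $S_\ast(\cT)$, and taking relative homology classes is a morphism $\cE\to CC_\ast(\cT)$. Filter $S_\ast(\cT)$ and $\cE$ by the chains in $\cT_p$, and filter $CC_\ast(\cT)$ by degree. In each arity these filtrations are finite. On the $p$-th graded pieces the two maps are
\[
H_p(Q)\longleftarrow\tau_{\geq p}Q\longrightarrow Q,\qquad Q=S_\ast(\cT_p,\cT_{p-1}),
\]
where $\tau_{\geq p}Q$ consists of the $p$-cycles and all chains of higher degree. Both are quasi-isomorphisms, since $Q$ has homology only in degree $p$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

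All the maps in \eqref{zigzag} are now in place, and we have only to identify the operations on cohomology.

\begin{theorem}[Cyclic $A_\infty$ Deligne conjecture]\label{main}
The operad $\cN$ is a chain model for $fD_2$. It acts on $\nCH(\cO)$ for every operad $\cO$ under $\Ai$, and in particular on the normalized Hochschild cochains of every cyclic $A_\infty$ algebra. The induced action on cohomology is the standard BV structure, and its bracket is the Gerstenhaber bracket.
\end{theorem}

\begin{proof}
The action is that of Proposition \ref{action}. Propositions \ref{reduction} and \ref{comparison} and Lemma \ref{decalage} give the zig-zag \eqref{zigzag}, and $\cT$ is equivalent to $fD_2$ by Proposition \ref{Tiscacti} and Theorem \ref{cacti}. So $\cN$ is a chain model. By Proposition \ref{comparison}, a cycle $\phi\in\cN(n)$ corresponds to the class of $\eps\phi(\kappa_0)$ in $H_\ast(\Cact(n))=H_\ast(\cT(n))$.

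The equivalence with $fD_2$ matches the point classes, and it matches the class of $\Cact(1)=S^1$ with $\pm\delta$. Reflection of the disks is an automorphism of $fD_2$ which changes this sign, so we may assume that it is $+$.

\emph{The product.} The two generating maps $x,y\colon K\to F(K,K)$ are normalized cocycles. Hence $x\smile y$ is a cycle in $\nCH(\Xi_2(K))=\cN(2)$, and it acts as the cup product. Its component of arity $0$ is $\mu_2(x_0,y_0)$, a vertex of $\Cact(2)$. So it represents $\pi$.

\emph{The BV operator.} Consider a reduced $(1,m)$-tree of white arity $r$. Let $s_j$ be the number of legs at the black end of the edge $j$, so that $s_j\geq1$ for $j\geq1$. Since $\Ai(s)$ vanishes above degree $\max(s-2,0)$, the summand of this tree in Lemma \ref{reduced} vanishes above degree
\[
\max(s_0-2,0)+\sum_{j=1}^r\big(1+\max(s_j-2,0)\big)\ \leq\ \sum_{j=0}^rs_j=m+1 .
\]
Equality holds only if $s_0=0$ and $s_1=\dots=s_r=1$. There are $m+1$ such trees. In the tree $\Gamma_j$, the spine is capped by $u$ and the other edges lead to the legs $j,\dots,m,0,\dots,j-1$, in that order. It follows that $\cN_\As(1)$ vanishes above degree $1$, and that $\eps\colon\Xi_1(K_{\Ai})(m)\to\Xi_1(K_\As)(m)$ is bijective in degree $m+1$.

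Let $\phi\in\cN(1)$ be a cycle representing $\delta$. Then $\bar\phi$ is homologous to $\Phi([S^1])$, and hence equal to it. So $\bar\phi(\kappa_m)$ is the fundamental chain of $X_1(m)=S^1\times\Delta^m$. This space is oriented by the positions $p_j=c(0)+t_j$ of the legs, in the order $(p_0,\dots,p_m)$, while the cell $\Gamma_j$ is oriented by $(p_j,\dots,p_m,p_0,\dots,p_{j-1})$. Therefore
\[
\phi(\kappa_m)=\sum_{j=0}^m(-1)^{jm}\,\Gamma_j ,
\]
and $\phi$ acts by formula \eqref{connes}. Since $\pi$ and $\delta$ generate $H_\ast(fD_2)$, the action on cohomology is the standard one.

\emph{The bracket.} The cycle $[x,y]\in\cN(2)$ acts as the Gerstenhaber bracket, up to the usual suspension sign. Its component of arity $0$ is $\pm x_1\circ_1y_0\pm y_1\circ_1x_0$, a fundamental cycle of the circle $L=\{c\in\Cact(2):c(0)=0\}$. The map $c\mapsto(c-c(0),c(0))$ identifies $\Cact(2)$ with $L\times S^1\times S^1$. By \eqref{coend}, the loop $\delta\circ_1\pi$ goes once around each of the three factors, while $\pi\circ_1\delta$ and $\pi\circ_2\delta$ are the last two factors. So $[x,y]$ represents $\pm(\delta\circ_1\pi-\pi\circ_1\delta-\pi\circ_2\delta)$, as required.
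\end{proof}

\subsection{A cellular model}
The remaining statements use only general facts about operads and complexes.

\begin{theorem}\label{cellular}
There is an operad $\cW$ of CW complexes, with cellular structure maps and weakly equivalent to $fD_2$, whose cellular chains are a chain model for $fD_2$. For every operad $\cO$ under $\Ai$, the operad $CC_\ast(\cW)$ acts on $\nCH(\cO)$ and on $CH(\cO)$, inducing the standard BV structure.
\end{theorem}

\begin{proof}
We take the usual CW approximation of $\cT$. Let $\cW^{-1}$ be the trivial operad. For $d\geq0$, form $\cW^d\to\cT$ from $\cW^{d-1}\to\cT$ by freely attaching generating $d$-cells. We attach one in arity $n$ for each pair consisting of a cellular map $\partial D^d\to\cW^{d-1}(n)$ and a compatible map $D^d\to\cT_d(n)$. The cells of $\cW=\bigcup_d\cW^d$ are the formal composites of generating cells. The map $\cW\to\cT$ is filtered, and it is a weak equivalence by cellular approximation. So $CC_\ast(\cW)\to CC_\ast(\cT)\to\cN_\As$ is a quasi-isomorphism.

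As a graded operad, $CC_\ast(\cW)$ is free on the generating cells, and the boundary of each generator involves only generators of lower dimension. Hence morphisms out of it lift through surjective quasi-isomorphisms, by induction on dimension. Proposition \ref{reduction} therefore gives a quasi-isomorphism $CC_\ast(\cW)\to\cN$, and with it the action on $\nCH(\cO)$.

The inclusion $\nCH(\cO)\subset CH(\cO)$ is a quasi-isomorphism. Indeed, filter by arity. By the retraction in Lemma \ref{invariance}, the map of $E^1$ pages is the inclusion of the normalized complex of the cosimplicial vector space $H_\ast(\cO)$. So the map of $E^2$ pages is an isomorphism, and the comparison theorem for complete exhaustive filtrations \cite[5.5.11]{We} applies. Since $k$ is a field, $CH(\cO)=\nCH(\cO)\oplus Z$ for a subcomplex $Z$ with a contraction of square zero.

Let $\cB=k\oplus kh$ be the acyclic dg algebra with $dh=1$ and $h^2=0$, viewed as an operad concentrated in arity $1$. It acts on $Z$, so the product operad $\cN\times\cB$ acts componentwise on $CH(\cO)$. The projection $\cN\times\cB\to\cN$ is a surjective quasi-isomorphism, and we lift once more.
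\end{proof}

\section{The Case of Cyclic $A_\infty$ Categories}\label{sec:categories}

We conclude with the version for several objects. A \emph{cyclic $A_\infty$ category} is a small, strictly unital $A_\infty$ category $\mathcal{C}$ whose morphism complexes have finite type, with nondegenerate symmetric pairings $\mathcal{C}(X,Y)\otimes\mathcal{C}(Y,X)\to k$ for which the differential and the compositions are cyclically invariant.

\begin{theorem}\label{categories}
Theorems \ref{main} and \ref{cellular} apply to the Hochschild cochains of any cyclic $A_\infty$ category $\mathcal{C}$.
\end{theorem}

\begin{proof}
Consider the non-$\Sigma$ operad
\[
\cO(m)=\prod_{X_0,\dots,X_m}\Hom\big(\mathcal{C}(X_0,X_1)\otimes\dots\otimes\mathcal{C}(X_{m-1},X_m),\ \mathcal{C}(X_0,X_m)\big).
\]
The pairings identify its elements with functionals on closed strings of $m+1$ morphisms, so it is cyclic. The compositions and identities of $\mathcal{C}$ make it an operad under $\Ai$, and $CH(\cO)$ is the Hochschild complex of $\mathcal{C}$.
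\end{proof}

\end{document}
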